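\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\A{\mathbb A}
\newcommand\C{\mathbb C}
\newcommand\CP{\mathbb{CP}}
\newcommand\D{\mathbb D}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Fcal{\mathcal F}
\newcommand\Ical{\mathcal I}
\newcommand\Cscr{\mathscr C}
\newcommand\Flux{\mathrm{Flux}}
\newcommand\dist{\mathrm{dist}}
\newcommand\di{\partial}

\begin{document}

\title{Complete minimal surfaces with prescribed second fundamental form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an open Riemann surface and $Q$ a holomorphic quadratic differential on $X$ with infinite area at every end. We construct a complete conformal minimal immersion $X\to\R^3$ with second fundamental form $\Re Q$ and with any given flux. We also prove a converse. In particular, on a surface of finite genus with one end, a nonzero $Q$ is the Hopf differential of a complete minimal surface if and only if it is not integrable. Finally, we show that every open Riemann surface is a proper minimal surface in $\R^3$ of strictly negative curvature.
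\end{abstract}

\maketitle

\section{Introduction}

In this paper, we ask which holomorphic quadratic differentials on an open Riemann surface are second fundamental forms of complete minimal surfaces in $\R^3$, and we show that the answer is governed by their area.

A minimal surface carries three basic holomorphic objects: the differentials of its coordinates, its Gauss map, and its Hopf differential \cite{Oss}. The first two are known to be very flexible. Alarc\'on and L\'opez \cite{AL} realised every open Riemann surface as a proper minimal surface. Alarc\'on, Fern\'andez, and L\'opez \cite{AFeL} proved that every nonconstant harmonic function is a coordinate of a complete one, and by Alarc\'on, Forstneri\v c, and L\'opez \cite{AFL19} every meromorphic function is the Gauss map of a possibly incomplete one. Prescribing the Hopf differential is the global version, for minimal surfaces, of the problem of finding surfaces with a given second fundamental form, whose local theory goes back to Cartan \cite{Car}; see \cite{BM} for the local theory in the minimal case. For complete simply connected spacelike surfaces of nonzero constant mean curvature in Minkowski space, Wan \cite{Wan} and Wan and Au \cite{WA} showed that every nonzero differential occurs. For complete minimal surfaces in $\R^3$ the Gauss equation has no comparison principle, and we know of no earlier answer, even on the disc.

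Throughout, $X$ is a connected open Riemann surface. An {\em end domain} is a closed, connected, noncompact domain $U\subset X$ with smooth compact boundary. A quadratic differential $Q$ has {\em infinite area at every end} if $\int_U|Q|=\infty$ for all such $U$. The following is our main result.

\begin{theorem}\label{th:main}
Let $Q$ be a holomorphic quadratic differential on $X$ with infinite area at every end, and let $\Fcal:H_1(X,\Z)\to\R^3$ be a homomorphism. Then there is an almost proper, hence complete, conformal minimal immersion $u:X\to\R^3$ of infinite total curvature with Hopf differential $Q$ and flux $\Fcal$. Moreover, $u$ can be chosen to approximate, on a Runge domain $K$, any conformal minimal immersion defined near $K$ with Hopf differential $Q$ and flux $\Fcal|_{H_1(K,\Z)}$.
\end{theorem}

We explain the terminology. A {\em Runge domain} is a connected, smoothly bounded, compact domain whose complement has no relatively compact components. A map is {\em almost proper} if preimages of compact sets have compact components; it is then unbounded on every divergent path. The {\em flux} of a conformal minimal immersion $u$ is $\Flux_u(C)=\Im\oint_C2\di u$. Its second fundamental form equals $\Re Q$ for a holomorphic quadratic differential $Q$, the {\em Hopf differential}. If $\pm\kappa$, $\kappa\ge0$, are the principal curvatures, then
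\begin{equation}\label{eq:area}
	|Q|=\kappa\,dA.
\end{equation}
Thus the zeros of $Q$ are the umbilics, and the Gauss curvature is negative elsewhere.

Ends of finite area behave in the opposite way.

\begin{theorem}\label{th:converse}
Let $u:X\to\R^3$ be a complete conformal minimal immersion with Hopf differential $Q\not\equiv0$, and let $U$ be an end domain with $\int_U|Q|<\infty$. Then $\Flux_u(bU)=0$. If $U$ is an annulus, then it is a planar end of finite total curvature. That is, $U$ is a punctured disc, the Gauss map extends meromorphically to the puncture, and, after a rotation, $u_3$ extends harmonically to it.
\end{theorem}

Together with a version of Theorem \ref{th:main} that allows planar ends, this gives the following classification.

\begin{corollary}\label{cor:finite}
Let $X$ have finite topological type, and let $Q\not\equiv0$ be a holomorphic quadratic differential on $X$.
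\begin{enumerate}[\rm(a)]
\item If $\int_X|Q|=\infty$, then $Q$ is the Hopf differential of a complete conformal minimal immersion $X\to\R^3$ if and only if every end of finite area is a puncture.
\item If $\int_X|Q|<\infty$, then any such immersion has finite total curvature and at least two ends, all of them planar.
\end{enumerate}
In particular, if $X$ has one end, such an immersion exists if and only if $\int_X|Q|=\infty$.
\end{corollary}

For example, let $q\not\equiv0$ be holomorphic on $\C$ or on the unit disc $\D$. By Bonnet's theorem, the corollary says that the Gauss equation $\Delta\omega=|q|^2e^{-2\omega}$ always has a solution with $e^{\omega}|dz|$ complete on $\C$, and has one on $\D$ precisely when $q\notin L^1(\D)$.

The hypothesis of Theorem \ref{th:main} is also necessary for its conclusion, with the possible exception of a single topological type.

\begin{corollary}\label{cor:flux}
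Assume that $X$ has finite genus or more than one end. A holomorphic quadratic differential $Q\not\equiv0$ on $X$ is the Hopf differential of complete conformal minimal immersions with every flux if and only if it has infinite area at every end.
\end{corollary}

If we only ask that $Q$ have no zeros, we can achieve properness. The next result adds negative curvature to the theorem of Alarc\'on and L\'opez \cite{AL}.

\begin{theorem}\label{th:proper}
For every $X$ and every homomorphism $\Fcal:H_1(X,\Z)\to\R^3$ there is a conformal minimal immersion $u:X\to\R^3$ with flux $\Fcal$ and everywhere negative Gauss curvature such that $(u_1,u_2):X\to\R^2$ is proper.
\end{theorem}

The usual constructions of complete minimal surfaces \cite{AFL21} make use of two free holomorphic functions; typically one coordinate is kept fixed while the Gauss map is deformed. Once $Q$ is given, only the Gauss map $g$ is free, its branch points are prescribed, and the metric is small wherever $g$ varies quickly. So Runge approximation tends to create short divergent paths, which we must control. We deform $g$ by changing its Riemann surface. Along the boundary of a domain we attach many pieces of the Riemann surface of the logarithm, as in Nevanlinna's theory \cite{Nev}. This confines the short paths to finitely many thin strips. We then carry the strips to discs where $Q$ has area to spare, by a variant of the technique of exposing points of Forstneri\v c and Wold \cite{FW}. All estimates follow from Koebe's distortion theorem. We also rely on two theorems of Forstneri\v c, recalled in Section \ref{ss:tools}.

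Theorem \ref{th:converse} is proved by the length--area method of Ahlfors \cite{Ahl}. The proof of Theorem \ref{th:proper} follows the scheme of \cite{AL}, with L\'opez--Ros multipliers \cite{LR} used as in \cite{AF}. The new point there is to avoid creating branch points of the Gauss map.

Three questions remain open. We do not know when the immersion in Theorem \ref{th:main} can be made proper, nor whether Corollary \ref{cor:flux} holds for one-ended surfaces of infinite genus. Also, Corollary \ref{cor:finite}\,(b) reduces the case of integrable differentials on compact surfaces with at least two punctures to a period problem for meromorphic data, which we do not solve.

\section{Preliminaries}

We say that something holds {\em near} a compact set if it holds on a neighbourhood of it. Convergence near a set means uniform convergence on a fixed neighbourhood, in the spherical metric in the case of meromorphic functions. An {\em admissible set} is a finite union of disjoint, piecewise smoothly bounded compact domains and of disjoint smooth arcs which meet the domains only at endpoints, and transversely. We use Mergelyan's theorem with interpolation, in the $\Cscr^0$ and $\Cscr^1$ norms, on admissible sets without holes \cite[Sect.\ 1.12]{AFL21}.

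\subsection{The Weierstrass representation}
Put $\nu(t)=\big(\frac12(1-t^2),\frac i2(1+t^2),t\big)$. A conformal minimal immersion $u$ with Gauss map $g$ satisfies $2\di u=\nu(g)\eta$ for a holomorphic $1$-form $\eta$. Its metric is $\frac12(1+|g|^2)|\eta|$, and $Q=\eta\,dg$ for the appropriate choice of unit normal \cite{Oss}. Hence, if $Q\not\equiv0$, then $2\di u$ equals
\[
	\Psi(g):=\nu(g)\,Q/dg.
\]

To allow planar ends, we work in the following setting in Sections 2 and 3. We fix a finite set $P\subset X$, possibly empty, and a meromorphic quadratic differential $Q\not\equiv0$ on $X$ whose poles are simple and lie in $P$. Let $D$ be the effective divisor $(Q)+2P$, and let $|D|\supset P$ be its support.

\begin{definition}
A meromorphic function $g$ on an open set $W\subset X$ is {\em adapted} if it is nowhere locally constant, its ramification divisor as a map to $\CP^1$ is $D|_W$, and $\Psi(g)$ has no residues at the points of $P\cap W$.
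\end{definition}

For such $g$, the form $\Psi(g)$ is holomorphic and nowhere zero on $W\setminus P$, and it has double poles on $P\cap W$. If its periods are purely imaginary, then $u=\Re\int\Psi(g)$ is a conformal minimal immersion of $W\setminus P$ with Hopf differential $Q$, and $|u|\to\infty$ at $P$. When $P=\varnothing$, all conformal minimal immersions with Hopf differential $Q$ arise in this way.

Adapted functions exist locally. In a coordinate $z$ centred at $p$, take $z^{D(p)+1}(1+cz)$, where for $p\in P$ the number $c$ is chosen to kill the residue of $Q/dg$. By Hurwitz's theorem, a nonconstant locally uniform limit of adapted functions on a domain is adapted. If $g$ is adapted and $\tau$ is locally biholomorphic, with $\tau^{-1}(|D|)\subset|D|$ and $\tau(z)=z+O(z^3)$ at the points of $|D|$, then $g\circ\tau$ is adapted. Indeed, $\Psi(g\circ\tau)-\Psi(g)$ is holomorphic at $P$.

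\subsection{Approximation and gluing}\label{ss:tools}
The first tool is the nonparametric case of the h-principle with approximation in \cite{F21}. Its topological hypothesis is automatic here, since $Y$ is obtained from $K$ by attaching handles of index at most one.

\begin{theorem}\label{th:imm}
Let $K$ be a finite union of disjoint, smoothly bounded compact domains in an open Riemann surface $Y$, such that $Y\setminus K$ has no relatively compact components. Every holomorphic immersion into $\CP^1$ defined near $K$ is a limit near $K$ of holomorphic immersions $Y\to\CP^1$.
\end{theorem}

The second is the splitting lemma \cite[Theorem 4.1]{F03}, \cite[Theorem 9.7.1]{F17}.

\begin{theorem}\label{th:split}
Let $A,B\subset X$ be compact sets with $\overline{A\setminus B}\cap\overline{B\setminus A}=\varnothing$ and $A\cap B\cap|D|=\varnothing$. Let $\gamma_n$ be holomorphic maps converging to the identity near $A\cap B$. For large $n$ there are injective holomorphic maps $\alpha_n$ and $\beta_n$, converging to the identity near $A$ and near $B$ respectively, such that $\gamma_n\circ\beta_n=\alpha_n$ near $A\cap B$. They can be chosen to agree with the identity to any given order on $|D|$.
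\end{theorem}

We use it as follows. Let $g$ be adapted near $A$, and let $G_n$ be adapted functions with $G_n\to g$ near $A\cap B$. Since $g$ is locally injective there, $G_n=g\circ\gamma_n$ with $\gamma_n$ as above. Then $g\circ\alpha_n$ and $G_n\circ\beta_n$ agree near $A\cap B$ and define a single adapted function. We say that it is obtained by {\em gluing} $g$ and $G_n$.

\begin{lemma}\label{lem:extend}
Let $K\subset\mathring L$ be Runge domains and let $g$ be adapted near $K$. There are functions $g_n$, adapted on a fixed neighbourhood of $L$, which converge to $g$ near $K$ and converge on some disc in $\mathring L\setminus K$ to a nonconstant function with a pole.
\end{lemma}

\begin{proof}
Enlarging $K$ slightly, assume that $bK\cap|D|=\varnothing$. Choose a Runge domain $L'$ with $L\subset\mathring L'$ and $bL'\cap|D|=\varnothing$. Add to $K$ small disjoint discs around the points of $|D|\cap L'\setminus K$, and one more disc in $\mathring L\setminus(K\cup|D|)$. Call the union $K'$. Extend $g$ to an adapted function near $K'$ with a pole in the last disc.

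Around each $p\in|D|\cap K'$ take small open discs $\Delta_p'\Subset\Delta_p\Subset\mathring K'$. Theorem \ref{th:imm} applies to the set $K'\setminus\bigcup\Delta_p'$ in $Y=X\setminus|D|$, and gives immersions $G_n:Y\to\CP^1$ converging to $g$ near this set. Glue $g$ and $G_n$ with $A=\bigcup\overline\Delta_p$ and $B=L'\setminus\bigcup\Delta'_p$.
\end{proof}

\subsection{The period problem}
Fix a holomorphic immersion $z:X\to\C$ \cite{GN}. For a small function $f$ on a compact set, let $\tau_f$ be the map close to the identity with $z\circ\tau_f=z+f$. Let $\Ical$ be the space of holomorphic functions on $X$ vanishing to order at least $3$ on $|D|$. If $g$ is adapted near a compact set and $f\in\Ical$ is small near it, then $g\circ\tau_f$ is adapted there too.

Write $k=Q/dg^2$. Let $C$ be a curve avoiding $|D|$ and the poles of $g$, and assume that $C$ is closed or that $f$ vanishes near its endpoints. With $v=f\,dg/dz$, the first variation of $\Psi(g)$ is $\nu'(g)kv\,dg-\nu(g)k\,dv$. Integration by parts gives
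\begin{equation}\label{eq:var}
	\frac{d}{dt}\Big|_{t=0}\int_C\Psi(g\circ\tau_{tf})
	=\int_C f\,\frac{dg}{dz}\,\big(2k\,\nu'(g)\,dg+\nu(g)\,dk\big).
\end{equation}
A nontrivial linear combination of the three components of the form in parentheses equals $d(p(g)^2k)/p(g)$, where $p\ne0$ is a polynomial of degree at most $2$. We call $g$ {\em degenerate} if $p(g)^2k$ is constant for some such $p$. For nondegenerate $g$ the three components are linearly independent on every arc. Nondegeneracy is an open condition.

\begin{lemma}\label{lem:periods}
Let $g$ be adapted near a Runge domain $K$.
\begin{enumerate}[\rm(a)]
\item If $g$ is nondegenerate, then the map sending $f$ to the periods of $\Psi(g\circ\tau_f)$ on $K$ is submersive at $0$ on some finite dimensional subspace of $\Ical$. Hence, if $g_n\to g$ near $K$ and the $g_n$ are adapted, there are $f_n\to0$ in this subspace such that $\Psi(g_n\circ\tau_{f_n})$ and $\Psi(g)$ have equal periods on $K$ for large $n$.
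\item In any case, $g$ is a limit near $K$ of nondegenerate adapted functions with the same periods.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a homology basis $C_1,\ldots,C_l$ in $\mathring K$, avoiding $|D|$ and the poles of $g$, whose curves meet only at a base point and whose union has no holes \cite[Lemma 1.12.10]{AFL21}. If $g$ is nondegenerate, the right-hand sides of \eqref{eq:var} for $C_1,\ldots,C_l$ take every value in $\C^{3l}$ on continuous functions $f$. These functions are uniform limits on $\bigcup C_i$ of elements of $\Ical$. This proves (a).

For (b), take a subspace of $\Ical$ of dimension $3l+5$. The small $f$ in it for which the periods are unchanged form an analytic germ of dimension at least $5$. Fix $x_0\in\mathring K\setminus|D|$ with $g(x_0)\ne\infty$, and a coordinate $w$ at $x_0$ with $Q=dw^2$. A degenerate function $G$ solves $dG/dw=p(G)$ for a polynomial $p$ of degree at most $2$, so it is determined by its $3$-jet at $x_0$. Thus the holomorphic map sending $f$ to the $3$-jet of $g\circ\tau_f$, a point of $\C^4$, is injective on the set of small $f$ for which $g\circ\tau_f$ is degenerate. For dimension reasons this set cannot contain the germ.
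\end{proof}

\begin{proposition}\label{prop:Runge}
Let $K\subset\mathring L$ be Runge domains, let $g$ be adapted near $K$, and let $\mathfrak p:H_1(L,\Z)\to\C^3$ be a homomorphism extending the periods of $\Psi(g)$. Then $g$ is a limit near $K$ of functions $G$, adapted near $L$ and having a pole in $\mathring L\setminus K$, such that $\Psi(G)$ has periods $\mathfrak p$.
\end{proposition}

\begin{proof}
Enlarge $K$ slightly so that $bK$ avoids $|D|$ and the poles of $g$; it now suffices to approximate on $K$. By Lemmas \ref{lem:extend} and \ref{lem:periods} we may assume that $g$ is nondegenerate and adapted near $L$, with the correct periods on $K$. Attach to $K$ disjoint arcs in $\mathring L$, avoiding $|D|$ and the poles of $g$, to obtain an admissible set $S$ which is a deformation retract of $L$.

Let $E$ be one of the arcs. For a uniformly small smooth function $f$ on $E$ with $f'=df/dz\neq-1$ we have
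\begin{equation}\label{eq:arc}
	\int_E\Psi(g\circ\tau_f)=\int_E\frac{\Theta(x,f(x))}{1+f'(x)}\,dz,
\end{equation}
where $\Theta$ is a fixed smooth map with $\Theta(\cdot,0)=\Psi(g)/dz$. We claim that \eqref{eq:arc} takes every value in $\C^3$ for such $f$ vanishing near the endpoints.

Split $E$ into two halves. By \eqref{eq:var}, there is a three dimensional space of smooth functions supported inside the first half on which \eqref{eq:arc} is biholomorphic near $0$. It therefore suffices to produce any given increment approximately on the second half. The values of $\Theta(\cdot,0)$ there span $\C^3$, so we need only produce an increment close to $c\,\Theta(x_0,0)$, for given $c\in\C^*$, by a function supported near $x_0$.

Let $J$ be a subarc of length $\epsilon$ starting at $x_0$, and put $m_0=c^{-1}\int_Jdz$. Choose a smooth function $m$ on $J$ with $|m_0|\le|m|\le1$ which equals $1$ near the endpoints and equals $m_0$ outside two end pieces of length $\epsilon^2$. As $\epsilon\to0$, we have $\int_Jdz/m\to c$, while $\int_J|dz/m|$ stays bounded. Let $f'=m-1$ on $J$, so that $f=O(\epsilon)$, and bring $f$ back to $0$ on the next subarc of length $\sqrt\epsilon$, with $f'=O(\sqrt\epsilon)$ there. This proves the claim.

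We obtain a smooth function $f$ on $S$, vanishing on $K$, for which $\Psi(g\circ\tau_f)$ has periods $\mathfrak p$. The period map of $S$ is submersive at $f$: Lemma \ref{lem:periods}\,(a) accounts for the periods on $K$, and the three dimensional spaces above account for the remaining ones without affecting those on $K$. Approximate $f$ and these finitely many variations in $\Cscr^1(S)$ by elements of $\Ical$. The implicit function theorem gives $\tilde f\in\Ical$, close to $f$ in $\Cscr^1(S)$, with the same periods. The function $g\circ\tau_{\tilde f}$ is nondegenerate and adapted near $S$, and it is close to $g$ on $K$. To conclude, apply Lemmas \ref{lem:extend} and \ref{lem:periods}\,(a) to a thin Runge domain around $S$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We keep the setting of Section 2 and assume that $Q$ has infinite area at every end of $X$. We shall construct an almost proper conformal minimal immersion $X\setminus P\to\R^3$ with Hopf differential $Q$. Theorem \ref{th:main} is the case $P=\varnothing$.

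\subsection{Preparations}
An {\em $M$-disc} for an adapted function $g$ is the image of an injective holomorphic map $\chi$ from $\overline\D$ to the domain of $g$, missing $|D|$, such that $g\circ\chi$ is finite and
\[
	|g\circ\chi-g(\chi(0))|\le1/4,\qquad |\chi^*(Q/dg)|\ge M|d\zeta|\quad\text{on }\overline\D.
\]
Its {\em centre} is $\chi(0)$.

\begin{lemma}\label{lem:disc}
Every path from the centre of an $M$-disc to its boundary has an initial part $\sigma$, contained in the disc, with $|\Re\int_\sigma\Psi(g)|\ge M/4$.
\end{lemma}

\begin{proof}
Let $v=\Re\int_0\chi^*\Psi(g)$, and let $\pi$ be the orthogonal projection onto the tangent plane of $v$ at $0$. The normals of $v$ make an angle at most $1/2$ with the normal at $0$. So $\pi\circ v$ is a local diffeomorphism which expands lengths by a factor at least $\frac M2\cos\frac12>\frac M4$. Its local inverse at $0$ therefore continues along radii to the disc of radius $M/4$, with values in $\D$. A path from $0$ whose image under $\pi\circ v$ stays in that disc cannot reach $b\D$.
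\end{proof}

For a holomorphic map $\chi$ from a plane domain to $X$, write $\|\chi'\|=|\chi^*Q/d\zeta^2|^{1/2}$.

\begin{lemma}\label{lem:Koebe}
Let $V\Subset X\setminus|D|$ be an open set whose closure has a planar neighbourhood. There is $\rho_0>0$ such that, for every $\rho\in(0,\rho_0]$ and every injective holomorphic map $\chi$ from an open set $U\subset\C$ to $V$, the locally Lipschitz function $m=\min\{\|\chi'\|,\rho\}$ satisfies
\[
	|\nabla\log m|\le\frac{4}{\dist(\cdot,bU)}+\frac1{24}.
\]
\end{lemma}

\begin{proof}
Let $v$ be a planar coordinate near $\overline V$ and write $Q=q\,dv^2$. Then $\|\chi'\|=|q\circ\chi|^{1/2}|(v\circ\chi)'|$. The Koebe--Bieberbach inequality gives $|(v\circ\chi)''/(v\circ\chi)'|\le4/\dist(\cdot,bU)$. Also, $|\nabla\log|q\circ\chi|^{1/2}|\le C_V\|\chi'\|$ for a constant $C_V>0$. Take $\rho_0=1/(24C_V)$.
\end{proof}

Given $h>0$, let $\A(t)=\{w\in\C/\Z:-h<\Im w<t\}$. This annulus has modulus $h+t$.

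\begin{lemma}\label{lem:annuli}
Let $\Sigma_n$ be annuli which contain $\A(t)$ and share its lower end, and whose moduli tend to $h+t$. Then there are conformal maps $\Sigma_n\to\A(t_n)$, with $t_n\to t$, which converge to the identity locally uniformly on $\A(t)$.
\end{lemma}

\begin{proof}
Choose uniformising maps which preserve the lower end and the real part of one given point. They form a normal family on $\A(t)$. Every limit is a holomorphic self-map of $\A(t)$ of degree one. By the Schwarz--Pick lemma on the core geodesic it is a real translation, hence the identity.
\end{proof}

\subsection{Outline of the proof}
The following lemma is the heart of the construction.

\begin{lemma}\label{lem:key}
Let $K$ be a Runge domain with $P\subset\mathring K$, let $g$ be adapted near $K$, and let $M>0$. There are a Runge domain $L$, containing $K$ in its interior as a deformation retract, and a function $G$, adapted near $L$ and as close as desired to $g$ near $K$, with the following properties.
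\begin{enumerate}[\rm(i)]
\item $\Psi(G)$ and $\Psi(g)$ have the same periods on $K$.
\item Every path in $L$ from $K$ to $bL$ has a subpath $\sigma\subset L\setminus K$ with $|\Re\int_\sigma\Psi(G)|>M$.
\end{enumerate}
\end{lemma}

Let us first deduce the theorem. Start with a Runge domain $K_0$ with $P\subset\mathring K_0$, and a function $g_0$, adapted near $K_0$, such that $\Psi(g_0)$ has periods $i\Fcal$. These are either given by the immersion to be approximated, or obtained by applying Proposition \ref{prop:Runge} to a small disc. Let $u_0=\Re\int\Psi(g_0)$. Fix a neighbourhood $P'\Subset\mathring K_0$ of $P$ and an exhaustion of $X$ by compact sets $X_j$.

Applying in turn Proposition \ref{prop:Runge} and Lemma \ref{lem:key}, we obtain Runge domains $K_j$, functions $g_j$ adapted near $K_j$, and immersions $u_j=\Re\int\Psi(g_j)$ satisfying the following for $j\ge1$.
\begin{enumerate}
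\item[(a$_j$)] $K_{j-1}\cup X_j\subset\mathring K_j$.
\item[(b$_j$)] $\Psi(g_j)$ has periods $i\Fcal$, and $g_j$ has a pole in $\mathring K_j\setminus K_{j-1}$.
\item[(c$_j$)] Every path in $K_j$ from $K_{j-1}$ to $bK_j$ contains points $x,y\notin K_{j-1}$ with $|u_j(x)-u_j(y)|>j$.
\item[(d$_j$)] $g_j$ is $\epsilon_j$-close to $g_{j-1}$ on $K_{j-1}$, and $|u_j-u_{j-1}|<\epsilon_j$ on $K_{j-1}\setminus P'$.
\end{enumerate}
Here $\epsilon_j\in(0,2^{-j})$ may be chosen after $g_{j-1}$. If these numbers decrease fast enough, then $g_j$ converges to an adapted function $g$ on $X$ with infinitely many poles. The maps $u_j$ converge to a conformal minimal immersion $u=\Re\int\Psi(g)$ of $X\setminus P$, close to $u_0$ on $K_0\setminus P'$, with Hopf differential $Q$ and flux $\Fcal$.

A component of $\{|u|<R\}$ meets $K_{j-1}$ for some $j>2R+2$. By (c$_j$) and the conditions (d) it cannot meet $bK_j$. Since $|u|\to\infty$ at $P$, it is relatively compact in $X\setminus P$. Thus $u$ is almost proper. Its total curvature is infinite, since otherwise $g$ would have finite degree by Osserman's theorem \cite{Oss}. It remains to prove the lemma.

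\subsection{Proof of Lemma \ref{lem:key}}
By Lemma \ref{lem:periods}\,(b) we may assume that $g$ is nondegenerate. We describe the construction at one component of $bK$; it is carried out at all of them simultaneously.

Take a real analytic curve parallel to this component and slightly outside $K$. It has a closed collar $\{w\in\C/\Z:|\Im w|\le h\}$, with $\Im w$ increasing away from $K$. We choose the curve and $h$ so that the collar misses $K\cup|D|$ and $g$ is holomorphic on it. There $g'=dg/dw\ne0$. Let $\Lambda$ be the maximum of $|g'|$ on the collar, and put
\begin{equation}\label{eq:a}
	a=100M\Lambda/c_0,
\end{equation}
where $c_0>0$ is the absolute constant in \eqref{eq:upper} below.

Since $K$ is Runge, the component of $X\setminus K$ containing the collar has infinite area. Hence it contains, beyond the collar and away from $|D|$, finitely many disjoint closed squares of the flat metric $|Q|$ with total area greater than $4a$. This is the only use of the area hypothesis. Join the squares to the collar by thin bands and thicken. We get an open annulus $V\supset\A(h)$ which contains the squares, shares the lower end of $\A(h)$, and has as its closure a smoothly bounded compact annulus missing $|D|$. We choose these closures disjoint for different components of $bK$.

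For every large integer $N$, the squares contain disjoint closed flat discs $R_j$, $j\in\Z/N\Z$, with centres $x_j$ and radius
\[
	\rho=\sqrt{a/N}\le\rho_0,
\]
where $\rho_0$ is given by Lemma \ref{lem:Koebe}. In what follows, $c$ and $C$ denote positive {\em absolute} constants. The constants implied by $O(1/N)$ and $\asymp$ may depend on $g$ and $V$, but not on $N$ or $j$.

\smallskip\noindent{\em The first deformation: attaching half-planes.}
Put $w_j=j/N$, $\lambda=\sqrt N$, and
\[
	\delta_j=\tfrac12\big(g(w_{j+1})-g(w_j)\big),\qquad
	\mu_j(\zeta)=g(w_j)+\delta_j\big(1+\tanh(\zeta/2)\big).
\]
For large $N$ we have $0<|\delta_j|\le\Lambda/N$, and $\mu_j:\C\to\CP^1$ is an immersion. On the strip $|\Im\zeta|<3$ the function $\tanh(\zeta/2)$ is bounded and injective. Using the local inverse of $g$ at $w_j$, we can thus define an injective map $\sigma_j=g^{-1}\circ\mu_j$ on this strip, with $\sigma_j-w_j=O(1/N)$. Since $(\mu_j-g(w_j))/(g(w_{j+1})-\mu_j)=e^\zeta$, we have
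\begin{equation}\label{eq:sigma}
	\frac{\sigma_j(\zeta)-w_j}{w_{j+1}-\sigma_j(\zeta)}=\exp\big(\zeta+e_j(\zeta)\big),
	\qquad e_j=O(1/N),
\end{equation}
uniformly on the strip, with $e_j$ holomorphic. Hence $U_j^-=\sigma_j^{-1}(\A(0))$ is the part of the strip below a graph lying within $O(1/N)$ of the real axis. Let
\[
	U_j=U_j^-\cup\{|\Re\zeta|<2\lambda,\ |\Im\zeta|<2\}\cup\{\Im\zeta>1\}.
\]
Attach each $U_j$ to $\A(0)$ by the map $\sigma_j|_{U_j^-}$. This amounts to attaching $N$ discs along disjoint arcs of the circle $\Im w=0$, so the result is an annulus $\Sigma$. We regard the $U_j$ as charts of $\Sigma$. The functions $g$ on $\A(0)$ and $\mu_j$ on $U_j$ define an immersion $\mu:\Sigma\to\CP^1$.

We estimate the modulus of $\Sigma$. By \eqref{eq:sigma}, nothing is attached along $[w_j-\epsilon,w_j+\epsilon]$, where $\epsilon=e^{-2\lambda}/(2N)$. Put $b(y)=\min\{1/(2N),\epsilon+|y|\}$. For $|s|<1$ the curves
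\[
	(-h,0)\ni y\longmapsto w_j+s\,b(y)+iy
\]
join the two ends of $\Sigma$, and they fill disjoint regions for different $j$. Suppose that they all have length at least $1$ in some conformal metric. Averaging over $s$ and using the Cauchy--Schwarz inequality, we find that each region has area at least the reciprocal of
\[
	\int_{-h}^0\frac{1+b'(y)^2}{2b(y)}\,dy\le Nh+2\lambda.
\]
So the modulus of $\Sigma$, which is the extremal distance between its ends, lies between $h$ and $h+2/\sqrt N$. Lemma \ref{lem:annuli} gives conformal maps $\phi:\Sigma\to\A(t)$, with $t=t(N)\to0$, which converge to the identity on $\A(0)$ as $N\to\infty$.

Write $\phi_j=\phi|_{U_j}$. We need two facts about these maps. First, $|\sigma_j'(-i)|\asymp1/N$ and $-\Im\sigma_j(-i)\asymp1/N$ by \eqref{eq:sigma}. Integrating the inequality $|\phi''/\phi'|\le4/|\Im w|$ upwards from $\Im w=-h/2$, we see that $|\phi'(\sigma_j(-i))|$ is at least a fixed multiple of $N^{-4}$. Hence, for large $N$,
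\begin{equation}\label{eq:base}
	\|\phi_j'(-i)\|\ge2N^{-6}.
\end{equation}
Second, by reflection in the line $\Im\zeta=1$, for $\Im\zeta>1$ and $|\zeta|$ large there is a convergent expansion
\begin{equation}\label{eq:infty}
	\phi_j(\zeta)=b_j+k_j/\zeta+\cdots,\qquad k_j>0,
\end{equation}
where the $b_j$ are distinct points of the circle $\Im w=t$.

\smallskip\noindent{\em The second deformation: reaching the discs $R_j$.}
We now fix $N$ and let a new parameter $n$ tend to infinity. Join each $b_j$ to $bR_j$ by an arc in $V$. Choose the arcs pairwise disjoint and, apart from their endpoints, disjoint from $\overline{\A(t)}$ and from all the discs. Let $\Omega_n\subset V$ be the annulus formed by $\A(t)$, the open discs $\mathring R_j$, and channels around the arcs whose widths tend to $0$.

The vertical segments of $\A(t)$ which do not end at a channel join the two ends of $\Omega_n$. So the modulus of $\Omega_n$ tends to $h+t$. By Lemma \ref{lem:annuli} there are conformal maps $\psi_n:\A(t_n)\to\Omega_n$, with $t_n\to t$, converging to the identity on $\A(t)$.

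Put $y_j=\psi_n^{-1}(x_j)$ and $d_j=t_n-\Im y_j>0$; we suppress the dependence on $n$. By reflection, $\psi_n^{-1}$ converges to the identity also up to the compact subarcs of $\{\Im w=t\}$ which avoid the points $b_j$. Any small semicircle around $b_j$ separates $x_j$ from the lower end of $\Omega_n$ when $n$ is large. It follows that $y_j\to b_j$ and $d_j\to0$. The Schwarz lemma, applied to $\psi_n^{-1}$ as a map from $\mathring R_j$ to a half-plane, gives
\begin{equation}\label{eq:Schwarz}
	\|\psi_n'(y_j)\|\ge\rho/(2d_j).
\end{equation}

Choose positive numbers $T_j\in2\pi\Z$ with $T_j^2d_j/k_j\to4$. Then $T_j\to\infty$ and $\phi_j(iT_j)\to b_j$. Lagrange interpolation gives polynomials $p_n\to0$ of degree less than $N$ such that the map
\[
	\theta_n(w)=w+p_n(e^{2\pi iw})
\]
sends $\phi_j(iT_j)$ to $y_j$ for all $j$. It tends to the identity near the closed collar, and is injective there for large $n$. Define
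\begin{align*}
	U_j'&=\{\zeta\in U_j:\theta_n(\phi_j(\zeta))\in\A(t_n)\}, &
	\chi_j&=\psi_n\circ\theta_n\circ\phi_j:U_j'\to V,\\
	W&=\psi_n\big(\A(t_n)\cap\theta_n(\A(t))\big), &
	\tilde g&=\mu\circ(\psi_n\circ\theta_n\circ\phi)^{-1}:W\to\CP^1.
\end{align*}
The maps $\chi_j$ are injective, and $\tilde g\circ\chi_j=\mu_j$. Since $\tilde g$ is an immersion and $W\subset V$ misses $|D|$, the function $\tilde g$ is adapted. By \eqref{eq:base}, \eqref{eq:infty}, and \eqref{eq:Schwarz}, for large $n$ we have
\begin{equation}\label{eq:anchors}
	\|\chi_j'(-i)\|\ge N^{-6},\qquad \|\chi_j'(iT_j)\|\ge\rho/9.
\end{equation}

\begin{claim}\label{cl:room}
For large $n$, and with $T=T_j$, the set $U_j'$ contains
\begin{itemize}
\item the rectangle $\{|\Re\zeta|\le3\lambda/2,\ -5/2\le\Im\zeta\le3\lambda\}$,
\item the truncated rhombus $\{\Im\zeta\ge2,\ |\Re\zeta|\le\frac34\min(\Im\zeta,T-\Im\zeta)\}$,
\item the disc $\{|\zeta-iT|\le2\}$.
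\end{itemize}
\end{claim}

\begin{proof}
By \eqref{eq:infty} there is $r$, independent of $n$, such that for $\Im\zeta\ge2$, $|\zeta|\ge r$, and large $n$, the point $\theta_n(\phi_j(\zeta))$ is close to $b_j$ and
\[
	\theta_n(\phi_j(\zeta))-y_j=k_j\,\xi\,(1+e),\qquad
	\xi=\frac1\zeta-\frac1{iT},\quad |e|<\frac1{10}.
\]
In the rhombus, $i\xi=(iT-\zeta)/(T\zeta)$ has argument at most $2\arctan\frac34<75^\circ$ in absolute value. So the right-hand side has nonpositive imaginary part. In the disc, its modulus is less than $3k_j/T^2<d_j$. In both cases $\zeta\in U_j'$. The remaining points of the three sets lie in a compact subset of $U_j$ independent of $n$, and this subset lies in $U_j'$ for large $n$.
\end{proof}

For each $N$ we now fix $n$ so large that all of the above holds and $T_j>10\lambda$. We also arrange that $\psi_n\circ\theta_n\circ\phi$ tends to the identity locally uniformly on $\A(0)$ as $N\to\infty$. Then $\tilde g\to g$ locally uniformly on $\A(0)$.

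\smallskip\noindent{\em A closed barrier.}
Let $\Pi_j\subset U_j'$ be the polygonal path with consecutive vertices
\[
	-\lambda-\tfrac{i\pi}2,\quad -\lambda+2i\lambda,\quad -\tfrac T4+\tfrac{iT}2,\quad iT,\quad
	\tfrac T4+\tfrac{iT}2,\quad \lambda+2i\lambda,\quad \lambda-\tfrac{i\pi}2,
\]
where $T=T_j$. Let $\zeta$ lie within distance $1/5$ of a point $\zeta_0\in\Pi_j$, and put $s=|\Re\zeta_0|$. We bound $m=\min\{\|\chi_j'\|,\rho\}$ from below at $\zeta$ by integrating the inequality of Lemma \ref{lem:Koebe} from one of the two points in \eqref{eq:anchors}. Claim \ref{cl:room} gives $\dist(\Pi_j,bU_j')\ge1/3$, so $m(\zeta)\ge c\,m(\zeta_0)$.

If $\Im\zeta_0\ge T/2$, we go from $iT$ to $\zeta_0$ along $\Pi_j$. This path has length $\sqrt5\,s$, and its points $\zeta'$ satisfy $\dist(\zeta',bU_j')\ge c(1+|\zeta'-iT|)$. Hence
\begin{equation}\label{eq:m1}
	m(\zeta)\ge c\,\rho\,(1+s)^{-C}e^{-s/4}.
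\end{equation}
If $\Im\zeta_0<T/2$, then $s\ge\lambda$. We go vertically from $-i$ to $2i\lambda$, horizontally to $\pm\lambda+2i\lambda$, and then along $\Pi_j$ to $\zeta_0$. This path has length at most $6s$, and its points satisfy $\dist(\zeta',bU_j')\ge c(1+|\Im\zeta'|)$. Since $\rho\ge N^{-6}$ for large $N$, we get
\begin{equation}\label{eq:m2}
	m(\zeta)\ge c\,N^{-6}(1+s)^{-C}e^{-s/4}.
\end{equation}

Because $T\in2\pi\Z$, the point $\zeta$ has distance at least $\pi/\sqrt5-1/5>1$ from the poles of $\tanh(\zeta/2)$. Thus $|\tanh(\zeta/2)|\le C$ and $|\cosh(\zeta/2)|^2\ge ce^s$. Consequently
\[
	\Big|\frac{\chi_j^*(Q/d\tilde g)}{d\zeta}\Big|
	=\frac{2\,\|\chi_j'(\zeta)\|^2\,|\cosh(\zeta/2)|^2}{|\delta_j|}
	\ge c\,\frac N\Lambda\,m(\zeta)^2e^s.
\]
In case \eqref{eq:m1} this is at least
\begin{equation}\label{eq:upper}
	c\,\frac{N\rho^2}{\Lambda}\,\inf_{s\ge0}\,(1+s)^{-2C}e^{s/2}=\frac{c_0a}{\Lambda},
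\end{equation}
which defines the absolute constant $c_0$. By \eqref{eq:a}, this number equals $100M$. In case \eqref{eq:m2} the lower bound is $c\Lambda^{-1}N^{-11}(1+s)^{-2C}e^{s/2}$ with $s\ge\sqrt N$, and it exceeds $100M$ for large $N$. Moreover, $|\mu_j(\zeta)-g(w_j)|\le C\Lambda/N\le1/8$ for large $N$. We conclude that
\begin{itemize}
\item[$(*)$] $\chi_j$ maps every closed disc of radius $1/10$, centred within distance $1/10$ of $\Pi_j$, onto a $10M$-disc for $\tilde g$.
\end{itemize}

Next we join the paths $\Pi_j$ in $\Sigma$. The endpoint of $\Pi_{j-1}$ is $w=\sigma_{j-1}(\lambda-i\pi/2)$. Put $r=(w-w_{j-1})/(w_j-w)$. By \eqref{eq:sigma},
\[
	\frac{w-w_j}{w_{j+1}-w}=\frac{-1}{2+r}=\exp\big(-\lambda-\tfrac{i\pi}2+O(1/N)\big).
\]
Using \eqref{eq:sigma} again, we see that in the chart $U_j$ the point $w$ lies within $O(1/N)$ of the initial point of $\Pi_j$. Connect the two by a segment. In this way we obtain a closed curve in $\Sigma$. It goes once around $\Sigma$, since $\Pi_j$ is homotopic in $U_j$ to a segment of the line $\Im\zeta=-\pi/2$.

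The image of this curve under $\psi_n\circ\theta_n\circ\phi$ contains a Jordan curve $\Gamma$ which is homotopically nontrivial in $V$. By $(*)$, every point of $\Gamma$ is the centre of a $10M$-disc. For large $N$ these discs miss $\A(-h/4)$, because the charts $U_j$ meet $\A(0)$ only within $O(1/N)$ of $\Im w=0$, while $\psi_n\circ\theta_n\circ\phi$ is injective and tends to the identity on $\A(0)$.

The set $W$ contains the closed annulus between $\Gamma$ and the circle $\Im w=-7h/8$. Indeed, the preimages of these two curves under $\psi_n$ are homotopically nontrivial Jordan curves in each of the annuli $\A(t_n)$ and $\theta_n(\A(t))$, so both annuli contain the region between them.

\smallskip\noindent{\em The third deformation: gluing and correcting the periods.}
We now take all components of $bK$ together. Let $A\supset K$ be the compact domain bounded by the circles $\Im w=-h/2$. Let $B$ be the union of the closures of the annuli $V\setminus\A(-3h/4)$. These sets do not depend on $N$, and $\tilde g\to g$ near $A\cap B$ as $N\to\infty$.

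Glue $g$ and $\tilde g$ by Theorem \ref{th:split}. The resulting adapted functions converge to $g$ near $K$. By Lemma \ref{lem:periods}\,(a), precomposing them with maps $\tau_f$, where $f\to0$ in a fixed finite dimensional subspace of $\Ical$, restores the periods on $K$. Call the result $G$. It satisfies (i).

On the side of $B$ we have $G=\tilde g\circ\omega$, where $\omega=\beta\circ\tau_f$ is injective and tends to the identity near $B$. In particular, $\omega^*Q/Q\to1$ uniformly there. Hence, for large $N$, the function $G$ is adapted near the compact domain bounded by the curves $\omega^{-1}(\Gamma)$, and every point of these curves is the centre of a $5M$-disc for $G$ which is disjoint from $K$.

Let $L$ be a slightly larger smoothly bounded domain. It is obtained from $K$ by adding collars, so it is Runge. A path from $K$ to $bL$ passes through the centre of one of these discs. Traversed backwards from there, it leaves the disc. Lemma \ref{lem:disc} now gives (ii). This proves Lemma \ref{lem:key}, and with it Theorem \ref{th:main}. \qed

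\section{Proof of Theorem \ref{th:converse} and of the corollaries}

\subsection{Proof of Theorem \ref{th:converse}}
Give $U$ the induced metric, and let $\mathbf n$ be the unit normal. Choose a smooth function $r$ on $U$ with $|r-\dist(\cdot,bU)|\le1$ and $|\nabla r|\le2$. It is proper by completeness. Let $\ell(t)=\int_{\{r=t\}}|d\mathbf n|$. The Gauss map is conformal with factor $\kappa$, so the coarea formula and \eqref{eq:area} give
\[
	\int\ell(t)\,dt=\int_U\kappa\,|\nabla r|\,dA\le2\int_U|Q|<\infty.
\]
Hence there are regular values $t_n\to\infty$ with $t_n\ell(t_n)\to0$. The cycle $\{r=t_n\}$ is homologous to $\pm bU$, and $|u|=O(t_n)$ on it. Therefore
\[
	|\Flux_u(bU)|=\Big|\int_{\{r=t_n\}}\mathbf n\times du\Big|
	=\Big|\int_{\{r=t_n\}}d\mathbf n\times u\Big|=O\big(t_n\ell(t_n)\big)\to0.
\]

Assume now that $U$ is an annulus. Each set $\{r=t_n\}$ contains a Jordan curve $\gamma_n$ homotopic to $bU$, and the lengths of their Gauss images tend to $0$. After passing to a subsequence and rotating, we have $\max_{\gamma_n}|g|\to0$. Shrinking $U$, we may assume that $U=\{\varrho<|z|\le1\}$ with $\varrho\ge0$, and that $|g|>\epsilon_0>0$ on $bU$.

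Let $\epsilon<\epsilon_0$ be a regular value of $|g|$. The component of $\{|g|\ge\epsilon\}$ containing $bU$ misses $\gamma_n$ for large $n$, so it is compact. Let $\Gamma_\epsilon\subset\{|g|=\epsilon\}$ be its boundary curve facing the end. For small $\epsilon$ this component contains any given circle $|z|=\varrho'$ free of zeros of $g$. Thus $|z|\to\varrho$ uniformly on $\Gamma_\epsilon$ as $\epsilon\to0$.

Write $2\di u_3=f\,dz$, so that $Q=f\,dz\cdot dg/g$. The coarea formula for $\log|g|$ yields
\[
	\int_0^{\epsilon_0}\Big(\int_{\Gamma_\epsilon}|f|\,|dz|\Big)\frac{d\epsilon}{\epsilon}\le\int_U|Q|<\infty.
\]
Hence $\int_{\Gamma_\epsilon}|f|\,|dz|\to0$ along a sequence $\epsilon\to0$. Cauchy's formula on the region between $bU$ and $\Gamma_\epsilon$ then shows that $f$ extends holomorphically to $\D$.

Suppose that $\varrho>0$. Since $\Gamma_\epsilon$ meets every ray from the origin, we get in the limit $\int_0^{2\pi}|f(\varrho e^{it})|\,dt=0$. Then $f\equiv0$, contradicting $Q\not\equiv0$. So $\varrho=0$, and $u_3$ extends harmonically to $0$. Being integrable, $Q$ has at most a simple pole at $0$. Therefore $dg/g=Q/(f\,dz)$ is meromorphic at $0$, and $g$ has no poles in a punctured neighbourhood of $0$. The maximum principle between the curves $\gamma_n$ gives $g(z)\to0$ as $z\to0$. \qed

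\subsection{Proof of Corollary \ref{cor:finite}}
Theorem \ref{th:converse} gives the necessity in (a). It also gives (b), once we note that with a single end the function $u_3$ would extend harmonically to a compact surface, forcing $Q\equiv0$.

For the sufficiency in (a), fill in the set $P$ of punctures of finite area. The surface $X\cup P$ is open, since $\int_X|Q|=\infty$. The differential $Q$ has at most simple poles on $P$, and infinite area at every end of $X\cup P$. So Section 3 applies. \qed

\subsection{Proof of Corollary \ref{cor:flux}}
Sufficiency is Theorem \ref{th:main}. Suppose that some end domain $U$ has finite area. If $X$ has one end and finite genus, there is no complete immersion, by Corollary \ref{cor:finite}. If $X$ has more than one end, we may shrink $U$ so that $X\setminus U$ is not relatively compact. Then $bU$ has intersection number $\pm1$ with some properly embedded line, so there is a homomorphism $\Fcal$ with $\Fcal(bU)\ne0$. By Theorem \ref{th:converse}, this flux is not attained. \qed

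\section{Proof of Theorem \ref{th:proper}}

In this section, {\em immersion} means conformal minimal immersion whose flux is the restriction of $\Fcal$. We must construct a proper one without umbilics.

\subsection{Preparations}

\begin{lemma}\label{lem:arcs}
Let $K$ and $L$ be Runge domains, and let $S\subset\mathring L$ be a connected admissible set without holes, obtained by attaching arcs to $K$. Let $u$ be an umbilic-free immersion near $K$, and extend $u|_K$ continuously to $S$. After an arbitrarily small smooth displacement of the arcs, fixed near $K$, the map $u$ can be approximated uniformly on $S$ by umbilic-free immersions defined near $L$.
\end{lemma}

\begin{proof}
By convex integration \cite[Lemma 2.3]{AF} and the Mergelyan theorem for minimal surfaces \cite[Theorem 3.6.1]{AFL21}, we can approximate $u$, uniformly on $S$ and near $K$, by an immersion defined near $S$. It has no umbilics on $K$ and finitely many on the arcs, which we avoid by moving the arcs. Its Hopf differential $Q$ then has no zeros near a thin Runge domain $K'$ around $S$.

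By the Oka principle for maps to $\C^*$, there are zero-free holomorphic quadratic differentials $Q_n$ on $X$ converging to $Q$ near $K'$. The proof of Lemma \ref{lem:periods} uses $Q$ only near the given domain. So we may assume that the Gauss map $g$ is nondegenerate, and find $f_n\to0$ such that the pairs $(g\circ\tau_{f_n},Q_n)$ have periods $i\Fcal$ on $K'$. Now apply Proposition \ref{prop:Runge} with $Q_n$ in place of $Q$ and with $P=\varnothing$.
\end{proof}

\begin{lemma}\label{lem:LR}
Let $u$ be an umbilic-free immersion near a Runge domain $L$. Let $A\subset L$ be a connected compact domain such that $H_1(A,\Z)\to H_1(L,\Z)$ is an isomorphism. Let $\Omega\subset L\setminus A$ be a finite union of disjoint closed discs, each joined to $A$ by an arc in $L$, so that the whole union $S$ is admissible and has no holes. Given $R>0$ and distinct indices $p,q\in\{1,2,3\}$, there is an umbilic-free immersion $\tilde u$ near $L$, as close as desired to $u$ on $A$, with $\tilde u_p=u_p$ on $L$ and $\tilde u_q>R$ on $\Omega$.
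\end{lemma}

\begin{proof}
We may take $p=3$ and $q=1$. Put $\varphi=2\di u_3$, so that $2\di u=\nu(g)\varphi/g$. The form $\vartheta=dg/g$ has no zeros. It has simple poles on the set $Z$ of zeros and poles of $g$, which we may assume to be finite and disjoint from the arcs.

We first choose a smooth function $\xi$ on $S$, supported in the interiors of the arcs, such that the integral of $\Re\big(\frac12(e^{-\xi}/g-e^\xi g)\varphi\big)$ along each arc, from $A$ to $\Omega$, is as large as we please. To do so, choose $\Im\xi$ so that $-e^{i\Im\xi}g\varphi$ is positive on a subarc, and let $\Re\xi$ be a large multiple of a bump function there. After a generic small perturbation, $\vartheta+d\xi$ has no zeros along the arcs. Then $\vartheta+d\xi=e^{k_0}\vartheta$ for a continuous function $k_0$ on $S$ which vanishes on $A$ and takes values in $2\pi i\Z$ on $\Omega$.

We now argue as in \cite{GN}. Choose a homology basis $C_1,\ldots,C_l$ in $\mathring A\setminus Z$, based at $x_0$, as in the proof of Lemma \ref{lem:periods}. For a function $k$, put $\xi_k=\int_{x_0}(e^k-1)\vartheta$ along each loop, and consider the map
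\[
	k\longmapsto\Big(\int_{C_i}(e^k-1)\vartheta,\ \int_{C_i}e^{\xi_k}g\varphi,\ \int_{C_i}e^{-\xi_k}\varphi/g\Big)_{i=1,\ldots,l}.
\]
Its differential at $0$ is onto on the holomorphic functions near $L$ which vanish on $Z$. Indeed, the first entries are arbitrary by Mergelyan's theorem. The variations $k=df/\vartheta$, with $f$ holomorphic and $f(x_0)=0$, leave the first entries unchanged and change the others by $\int_{C_i}f\cdot(g,-1/g)\varphi$. These vectors are arbitrary as well, since $g$ is nonconstant.

Mergelyan's theorem with interpolation and the implicit function theorem now give a holomorphic function $k$ near $L$, uniformly close to $k_0$ on $S$, such that $e^k=1$ on $Z$ and the displayed map has the same value at $k$ as at $0$. Then $\xi_k$ is holomorphic and single valued near $L$, and it is close to $\xi$ on $S$. The function $G=e^{\xi_k}g$ has the same simple zeros and poles as $g$. It is unbranched, because $dG/G=e^k\vartheta$. The map $\tilde u=u(x_0)+\Re\int_{x_0}\nu(G)\varphi/G$ has the required properties.
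\end{proof}

\subsection{The induction}
Write $u_+=\max\{u_1,u_2\}$. Let $K\subset\mathring L$ be Runge domains, and let $u$ be an umbilic-free immersion near $K$ with $u_+>r$ on $bK$. We show that $u$ can be approximated on $K$ by umbilic-free immersions near $L$ which satisfy
\begin{equation}\label{eq:step}
	u_+>r\ \text{ on }L\setminus\mathring K,\qquad u_+>r+1\ \text{ on }bL.
\end{equation}
To prove the theorem, start with a piece of Enneper's surface on a disc and repeat this step along an exhaustion of $X$. If the approximations are close enough, the limit is an umbilic-free immersion of $X$ with $u_+\to+\infty$ at infinity.

\smallskip\noindent{\bf The noncritical case.}
Assume that $K$ is a deformation retract of $L$. Divide each component of $bK$ into at least three consecutive arcs $\alpha_a$, each having a type $i(a)\in\{1,2\}$ such that $u_{i(a)}>r$ on $\alpha_a$. From the common endpoints of $\alpha_a$ and $\alpha_{a+1}$ draw disjoint arcs $\gamma_a$ outside $K$ which cross $bL$ once, transversely. Extend $u$ continuously so that $u_{i(a)}$ and $u_{i(a+1)}$ exceed $r$ on $\gamma_a$ and exceed $r+1$ at the crossing. By Lemma \ref{lem:arcs}, applied in a larger domain, we may assume that $u$ is an umbilic-free immersion near $L$ satisfying these inequalities.

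The arcs cut $L\setminus\mathring K$ into closed discs $\Delta_a\supset\alpha_a$. Choose closed discs $\Omega_a\subset\Delta_a\setminus(\gamma_{a-1}\cup\alpha_a\cup\gamma_a)$, each meeting $bL$ in an arc, so large that
\[
	u_{i(a)}>r\ \text{ on }\overline{\Delta_a\setminus\Omega_a},\qquad
	u_{i(a)}>r+1\ \text{ on }\overline{(bL\cap\Delta_a)\setminus\Omega_a}.
\]
Apply Lemma \ref{lem:LR} with $A=K\cup\bigcup_{i(a)=2}\Delta_a$ and $\Omega=\bigcup_{i(a)=1}\Omega_a$, keeping $u_1$ fixed and making $u_2>r+1$ on $\Omega$. This gives \eqref{eq:step} on the discs of type $1$ and preserves the inequalities on those of type $2$. A second application, with the types and the coordinates exchanged, gives \eqref{eq:step} everywhere.

\smallskip\noindent{\bf The critical case.}
In general, attach arcs to $K$ to get an admissible deformation retract $S\subset\mathring L$ of $L$. Extend $u$ along the arcs with values in the connected open set $\{\max\{x_1,x_2\}>r\}\subset\R^3$, and apply Lemma \ref{lem:arcs}. Replacing $K$ by a thin Runge domain around $S$ brings us to the noncritical case. This proves Theorem \ref{th:proper}. \qed

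\end{document}
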